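\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pk}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\ko}{{k_o}}
\newcommand{\kb}{{k_\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vk}{V^h_{\boldsymbol{k}}}
\newcommand{\Vo}{V^h_{k_o}}
\newcommand{\Ib}{I_\partial}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\St}{\mathcal{S}^E_{\mathtt{t}}}
\newcommand{\Sd}{\mathcal{S}^E_{\mathtt{d}}}
\newcommand{\dE}{{\partial E}}
\newcommand{\tn}[1]{\langle #1\rangle_E}

\title{\textbf{Optimal error estimates for bubble-enriched Virtual Elements and a version without boundary error}}
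\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of the bubble-enriched Virtual Element Method, with interior degree $\ko$ and edge degree $\kb$, is known to be bounded by a bulk term $h^\ko$ plus a boundary term $h_\partial^\kb$, where $h_\partial$ is the edge length. We determine the true size of the boundary term for the trace stabilization. It is $h_\partial^{\kb+1/2}h^{-1/2}$ for the discrete solution and $h_\partial^{2\kb}h^{-\kb}$ for its polynomial projection, and both bounds are attained. We also sharpen the estimate for the dofi-dofi stabilization. We then modify the local matrices, keeping the unknowns and the sparsity pattern, so that the boundary term vanishes once $h_\partial/h$ is below an explicit constant. With vertex unknowns only, $O(\ko)$ additional vertices per element give order $\ko$ on any mesh of star-shaped polygons. This count is optimal up to a constant factor.
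\end{abstract}

\section{Introduction}

The Virtual Element Method (VEM) \cite{volley} discretizes elliptic problems on general polygonal meshes. Its elements may have many edges, each carrying degrees of freedom (DoFs), and one would like to know how much accuracy these DoFs provide. The analyses in \cite{BLR,BS} show that small edges do little harm. Beir\~ao da Veiga and Vacca \cite{BV} showed that they help, provided the degree $\ko$ inside the elements exceeds the degree $\kb$ on the edges.

To describe the results, suppose that the solution $u$ is smooth and that each element has diameter about $h$ and $\ell\simeq 1/\eps$ edges of length at most $h_\partial=\eps h$. The estimates of \cite[Propositions 4.3 and 4.4]{BV} then read
\[
\begin{aligned}
|u-u_h|_{1,\Omega}&\lesssim \alpha^{1/2}\big((\alpha+\ell)^{1/2}h^\ko+\eps^\kb h^\kb\big)&&\texttt{dofi-dofi},\\
|u-u_h|_{1,\Omega}&\lesssim h^\ko+\eps^\kb h^\kb&&\texttt{trace}.
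\end{aligned}
\]
Here $\alpha$ is logarithmic in the ratio of the longest to the shortest edge of an element, and the first bound needs a piecewise quasi-uniform distribution of the edges. To our knowledge these are the best published bounds for the enriched scheme. The interpolation estimate \cite[Corollary 4.1]{BV} has an additional factor $\eps^{1/2}$, which is lost in the error analysis.

We first study the scheme of \cite{BV} as it stands. Assuming only star-shaped elements, we prove in Propositions \ref{p:dofi} and \ref{p:trace} that
\[
\begin{aligned}
\alpha^{-1/2}|u-u_h|_{1,\Omega}+|u-\Pi u_h|_{1,\Omega_h}&\lesssim \ell^{1/2}h^\ko+\eps^{\kb+1/2}h^\kb&&\texttt{dofi-dofi},\\
|u-u_h|_{1,\Omega}&\lesssim h^\ko+\eps^{\kb+1/2}h^\kb&&\texttt{trace},\\
|u-\Pi u_h|_{1,\Omega_h}&\lesssim h^\ko+\eps^{2\kb}h^\kb&&\texttt{trace},
\end{aligned}
\]
where $\Pi u_h$ is the piecewise polynomial that the method actually computes. The last two bounds are attained for all $\ko>\kb\ge1$ (Proposition \ref{p:lower}). Thus this scheme reaches order $\ko$ only if the number of edges per element grows like a power of $1/h$.

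We then show that the same DoFs can do much better. A different local matrix, followed by a local post-processing, gives a conforming function $\tilde u_h$ with
\[
|u-\tilde u_h|_{1,\Omega}\lesssim h^\ko\qquad\text{as soon as}\qquad \ko(\ko+1)\,\eps\le 2\varrho\,\kb ,
\]
where $\varrho$ is the star-shapedness constant (Proposition \ref{p:corr} and Corollary \ref{c:final}). There is no boundary term, and a bounded number of edges per element is enough. If the vertices are distributed according to the equilibrium measure of the element, the attainable order is proportional to the number of edges. A dimension count shows that no element-wise reconstruction can do better, up to a constant factor.

Several ideas come from earlier work. The stability arguments follow \cite{BLR,BS}, and estimating the error first in the discrete energy norm is the approach of \cite{CC}. The doubling of the order rests on the orthogonality behind one-dimensional superconvergence \cite{DD}. A gain of half an order under refinement of the skeleton is known for multiscale hybrid methods \cite{BJPV}. Pairing polynomial or Trefftz trial functions with conforming test functions is the principle of unsymmetric finite elements \cite{RL,XSZ}. Our corrected scheme also uses a stabilization that vanishes on interpolated polynomials, as in \cite{DEL}, and has boundary unknowns only, as in \cite{CM}. The role of the equilibrium measure in polynomial sampling is classical, see \cite{AB,BO}.

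The results are two-dimensional and the constants in the error estimates depend on the degrees. The corrected matrix is coercive but in general not symmetric. The factors $\alpha$ and $\ell$ remain in the \texttt{dofi-dofi} bound for $u_h$. We report no numerical experiments.

Section \ref{s:not} fixes the notation. Section \ref{s:vem} recalls the enriched scheme and proves its coercivity. Section \ref{s:conv} contains the upper and lower error bounds, and Section \ref{s:corr} the corrected scheme. Two technical lemmas are proved in the Appendix.

\section{Notations and Preliminaries}\label{s:not}

We write $\|\cdot\|_\omega$ and $(\cdot,\cdot)_\omega$ for the norm and the inner product of $L^2(\omega)$, and $|\cdot|_{s,\omega}$ for the seminorm of $H^s(\omega)$. The subscript $\Omega_h$ marks broken seminorms.

\subsection{Continuous Problem}

Let $\Omega\subset\R^2$ be a bounded Lipschitz polygon, $f\in L^2(\Omega)$ and $V=H^1_0(\Omega)$. We approximate the function $u\in V$ such that
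\begin{equation}\label{pb}
a(u,v):=(\nabla u,\nabla v)_\Omega=(f,v)_\Omega\qquad\text{for all }v\in V .
\end{equation}
It belongs to $H^s(\Omega)$ for some $s>3/2$ \cite{Gr}. In particular $u$ is continuous, and $\nabla u$ has a single-valued $L^2$ trace on every segment.

\subsection{Mesh notations and assumptions}

Let $\Omega_h$ be a conforming partition of $\Omega$ into polygons. Consecutive edges may be collinear. An element $E$ has diameter $h_E$ and $\ell_E$ edges $e$ of length $h_e$. We set
\[
h_\dE:=\max_{e\subset\dE}h_e,\qquad \eps_E:=\frac{h_\dE}{h_E}\le1,\qquad
\alpha_E:=\log\Big(1+\frac{h_\dE}{\min_{e\subset\dE}h_e}\Big),\qquad \alpha:=\max_E\alpha_E .
\]
Our only assumption on the mesh is the following.
\begin{itemize}
\item[\textbf{(A1)}] Each $E\in\Omega_h$ is star-shaped with respect to a ball $B_E$ with centre $x_E$ and radius $\varrho h_E$, for a fixed $\varrho>0$.
\end{itemize}
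Fix integers $\ko\ge\kb\ge1$. The constants hidden in $\lesssim$ and $\simeq$ depend only on $\varrho$, $\ko$ and $\kb$.

Let $\Pk_n$ be the polynomials of degree at most $n$, with $\Pk_{-1}=\{0\}$. Let $\B_n(\dE)$ be the continuous functions on $\dE$ that belong to $\Pk_n$ on each edge. We denote by $a^E$ the restriction of $a$ to $E$, by $\bar v$ the mean of $v$ over $\dE$, and by $\partial_s$, $\partial_n$ the tangential and normal derivatives. Three projections are used: the $L^2(e)$ projection $\pi_n$ onto $\Pk_n(e)$, the $L^2(E)$ projection $\Pi^0$ onto $\Pk_{\ko-2}$, and $\Pi\colon H^1(E)\to\Pk_\ko$, defined by
\[
a^E(v-\Pi v,p)=0\quad\text{for all }p\in\Pk_\ko,\qquad \overline{\Pi v}=\bar v .
\]

The following consequences of \textbf{(A1)} are standard \cite{BS,BSc}. We have $|\dE|\simeq h_E$ and $(x-x_E)\cdot n\ge\varrho h_E$ on $\dE$. For $v\in H^1(E)$,
\begin{equation}\label{poinc}
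h_E^{-1}\|v-\bar v\|_E+h_E^{-1/2}\|v-\bar v\|_\dE\lesssim|v|_{1,E},\qquad
h_E^{1/2}\|v\|_\dE\lesssim\|v\|_E+h_E|v|_{1,E}.
\end{equation}
For $p\in\Pk_\ko$ and $0\le i\le j$, and for $v\in H^1(E)$ with $\Delta v\in\Pk_{\ko-2}$,
\begin{equation}\label{inv}
\|D^jp\|_{L^\infty(E)}\lesssim h_E^{i-j-1}|p|_{i,E},\qquad h_E\|\Delta v\|_E\lesssim|v|_{1,E}.
\end{equation}
For $r\in\Pk_{\ko-2}$ we let $Gr$ be the unique polynomial multiple of $|x-x_E|^2$ with $\Delta Gr=r$. Then $\deg Gr\le\deg r+2$ and, by scaling, $|Gr|_{1,E}\lesssim h_E\|r\|_E$.

\section{Generalized Virtual Elements}\label{s:vem}

The local space of \cite{BV} is
\[
\Vk(E):=\{v\in H^1(E):\ v|_\dE\in\B_\kb(\dE),\ \Delta v\in\Pk_{\ko-2}\},\qquad\boldsymbol k=(\ko,\kb).
\]
For $\kb=\ko$ it is the standard space $\Vo(E)$, which contains both $\Vk(E)$ and $\Pk_\ko$. A function $v\in\Vk(E)$ is determined by its $\kb\ell_E$ boundary DoFs and by $\Pi^0v$, and these data allow one to compute $\Pi v$. The global space $\Vk$ consists of the $v\in V$ with $v|_E\in\Vk(E)$ for all $E$.

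\subsection{Discrete bilinear forms and load term approximation}

For $v,w\in\Vo(E)$ let
\[
a_h^E(v,w):=a^E(\Pi v,\Pi w)+\mathcal S^E(v-\Pi v,w-\Pi w),\qquad \|v\|_{h,E}^2:=a_h^E(v,v).
\]
As in \cite{BV}, we consider two choices of $\mathcal S^E$.
\begin{itemize}
\item The \texttt{dofi-dofi} form $\Sd$ \cite{volley} is the Euclidean product of the DoFs of $\Vo(E)$. These are the values at the vertices and at $\ko-1$ points of each edge (in fixed reference positions), and the moments $|E|^{-1}(v,m_i)_E$ against a basis of $\Pk_{\ko-2}$ with $\|m_i\|_{L^\infty(E)}=1$.
\item The \texttt{trace} form \cite{WRR} is $\St(v,w):=h_E(\partial_sv,\partial_sw)_\dE$.
\end{itemize}
We write $\|\cdot\|_{\mathtt d,E}$ or $\|\cdot\|_{\mathtt t,E}$ when the choice matters. In both cases $a_h^E(p,v)=a^E(p,v)$ for $p\in\Pk_\ko$. With $f_h:=\Pi^0f$, the discrete load of \cite{BV} can be written as
\[
F^E(v):=(f_h,v-\bar v)_E+\bar v\,(f,1)_E ,
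\]
which equals $(f_h,v)_E$ when $\ko\ge2$.

\subsection{Coercivity of the bilinear form}

For $g\in H^1(\dE)$ we use the three seminorms
\[
|g|_{1/2,\dE}:=\min_{v|_\dE=g}|v|_{1,E},\qquad \tn{g}^2:=h_E\|\partial_sg\|_\dE^2,\qquad [g]_E^2:=\sum_{e\subset\dE}h_e\|\partial_sg\|_e^2 .
\]
Note that $\|g-\bar g\|_{L^\infty(\dE)}\lesssim\tn g$, and that $\tn p\lesssim|p|_{1,E}$ for $p\in\Pk_\ko$. The next lemma is proved in the Appendix. Part (d) is the bound of \cite[Lemma 3.2]{BV} without piecewise quasi-uniformity.

\begin{lemma}\label{l:lift}
Under assumption \textbf{(A1)}, every $g\in H^1(\dE)$ satisfies:
\begin{itemize}
\item[(a)] $|g|_{1/2,\dE}\lesssim\tn g$;
\item[(b)] $|g|_{1/2,\dE}\lesssim[g]_E$, if $g$ vanishes at all vertices;
\item[(c)] $[g]_E\lesssim|g|_{1/2,\dE}$, if $g\in\B_\ko(\dE)$;
\item[(d)] $|g|_{1/2,\dE}^2\lesssim\alpha_E\sum_{e}\|g\|_{L^\infty(e)}^2$, if $g\in\B_\ko(\dE)$.
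\end{itemize}
\end{lemma}

\begin{lemma}\label{l:coerc}
Under assumption \textbf{(A1)}, let $v\in\Vo(E)$ and $w:=v-\Pi v$. Then
\begin{gather}
|w|_{1,E}\lesssim|w|_{1/2,\dE},\qquad \Sd(w,w)\simeq\sum_e\|w\|_{L^\infty(e)}^2,\label{ker}\\
|v|_{1,E}\lesssim\|v\|_{\mathtt t,E},\qquad |v|_{1,E}^2\lesssim\alpha_E\|v\|_{\mathtt d,E}^2,\qquad \|v\|_{\mathtt d,E}^2\lesssim\ell_E\|v\|_{\mathtt t,E}^2,\label{coerc}
\end{gather}
and, for both stabilizations,
\begin{equation}\label{weak}
h_E^{-1/2}\|v-\bar v\|_\dE+h_E^{-1}\|\Pi^0(v-\bar v)\|_E\lesssim\|v\|_{h,E}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=G\Delta w$, so that $w-p$ is harmonic and $|p|_{1,E}\lesssim|w|_{1,E}$ by \eqref{inv}. If $\tilde w$ has the same trace as $w$, then
\[
|w|_{1,E}^2=a^E(w-p,w)=a^E(w-p,\tilde w)\lesssim|w|_{1,E}|\tilde w|_{1,E}.
\]
This is the first bound in \eqref{ker}. Next take $p=G\Pi^0w$. Since $a^E(p,w)=0$, we have $\|\Pi^0w\|_E^2=(\Delta p,w)_E=(\partial_np,w)_\dE$. Hence
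\begin{equation}\label{mom}
h_E^{-2}\|\Pi^0w\|_E^2\lesssim h_E^{-1}\|w\|_\dE^2\le\sum_e\|w\|_{L^\infty(e)}^2 .
\end{equation}
So the moments in $\Sd(w,w)$ are controlled by the nodal values, which gives the equivalence in \eqref{ker}. Now \eqref{coerc} follows from \eqref{ker}, Lemma \ref{l:lift}(a),(d) and $\|w\|_{L^\infty(\dE)}\lesssim\tn w$. For \eqref{weak}, write $v-\bar v=(\Pi v-\overline{\Pi v})+w$. Apply \eqref{poinc} to the first term. For the second use \eqref{mom} and $h_E^{-1}\|w\|_\dE^2\lesssim\mathcal S^E(w,w)$.
\end{proof}

\subsection{Virtual element problem}

By \eqref{coerc} there is exactly one $u_h\in\Vk$ such that
\begin{equation}\label{vem}
\sum_Ea_h^E(u_h,v)=\sum_EF^E(v)\qquad\text{for all }v\in\Vk .
\end{equation}

\section{Convergence analysis}\label{s:conv}

We measure the bulk error and the approximation power of the local space by
\begin{gather*}
\eta_E(q)^2:=h_E\|\nabla(u-q)\|_\dE^2+h_E^2\|f+\Delta q\|_E^2,\\
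\eta_E:=\min_{q\in\Pk_\ko}\eta_E(q),\qquad
\delta_E:=\min_{v\in\Vk(E)}|u-v|_{1,E}.
\end{gather*}
These are finite for every $f\in L^2(\Omega)$. Green's formula and \eqref{poinc} give, for $q\in\Pk_\ko$,
\begin{equation}\label{eta}
|u-q|_{1,E}+h_E\|f-f_h\|_E+h_E\|f_h+\Delta q\|_E\lesssim\eta_E(q).
\end{equation}
If $u\in H^{m+1}(E)$ with $1\le m\le\ko$, the Bramble--Hilbert lemma \cite{BSc} and \eqref{poinc} provide $q\in\Pk_m$ with
\begin{equation}\label{BH}
\eta_E(q)+\sum_{j=1}^{m+1}h_E^{j-1}|u-q|_{j,E}\lesssim h_E^m|u|_{m+1,E}.
\end{equation}

\subsection{Interpolation estimates}

The choice of the interpolant is essential. For $g\in H^1(\dE)$, let $\Ib g\in\B_\kb(\dE)$ agree with $g$ at the vertices and satisfy $\partial_s\Ib g=\pi_{\kb-1}\partial_sg$ on each edge. Integration by parts shows that $g-\Ib g$ is orthogonal to $\Pk_{\kb-2}(e)$. Expanding $\partial_sg$ in Legendre polynomials gives \cite[Chapter 3]{Sch}
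\begin{equation}\label{1d}
\|g-\Ib g\|_e\le\frac{h_e}{2\kb}\|\partial_s(g-\Ib g)\|_e\le\frac{h_e}{2\kb}\|\partial_sg\|_e,\qquad\tn{\Ib g}\le\tn g .
\end{equation}
Let $\Ih v\in\Vk(E)$ be the function with trace $\Ib v$ and with $\Pi^0\Ih v=\Pi^0v$. Then $\Ih u\in\Vk$, and
\begin{equation}\label{green}
a^E(p,v-\Ih v)=(\partial_np,v-\Ib v)_\dE\qquad\text{for all }p\in\Pk_\ko .
\end{equation}
Given $q\in\Pk_\ko$, we split the interpolant on $E$ as
\[
\Ih u=q+u_q-z,\qquad u_q:=\Ih(u-q)\in\Vk(E),\qquad z:=q-\Ih q\in\Vo(E).
\]

\begin{lemma}\label{l:uq}
Under assumption \textbf{(A1)}, $\|u_q\|_{\mathtt t,E}\lesssim\eta_E(q)$.
\end{lemma}

\begin{proof}
By \eqref{1d}, $\tn{u_q}\le\eta_E(q)$. By \eqref{green} and \eqref{1d}, $|\Pi(u-q-u_q)|_{1,E}\lesssim\tn{u-q}$, and so $|\Pi u_q|_{1,E}\lesssim\eta_E(q)$ by \eqref{eta}. Finally $\|u_q\|_{\mathtt t,E}\lesssim|\Pi u_q|_{1,E}+\tn{u_q}$.
\end{proof}

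The term $z$ carries the boundary error. It is large in the \texttt{trace} norm, but nearly orthogonal to the discrete space.

\begin{lemma}\label{l:z}
Under assumption \textbf{(A1)}, let $q\in\Pk_\ko$, $z=q-\Ih q$ and $\theta_E:=\eps_E^{\kb-1/2}$. For all $p\in\Pk_\ko$ and $v\in\Vk(E)$,
\begin{gather}
[z]_E\lesssim\eps_E^{\kb+1/2}h_E^\kb|q|_{\kb+1,E},\qquad [z]_E\lesssim|q-v|_{1,E},\label{z1}\\
|\Pi z|_{1,E}+\|\Pi z\|_{L^\infty(E)}\lesssim\theta_E[z]_E,\qquad |\St(z,p)|\lesssim\theta_E[z]_E|p|_{1,E},\label{z2}\\
|z|_{1,E}\lesssim[z]_E,\qquad\|z\|_{\mathtt d,E}^2\lesssim(1+\ell_E\theta_E^2)[z]_E^2 .\label{z3}
\end{gather}
Moreover, with the \texttt{trace} stabilization,
\begin{equation}\label{z4}
|a_h^E(z,v)|\lesssim\theta_E[z]_E\|v\|_{\mathtt t,E}.
\end{equation}
\end{lemma}

\begin{proof}
On each edge $\partial_sz=\partial_sq-\pi_{\kb-1}\partial_sq$. Hence $\|\partial_sz\|_e\lesssim h_e^{\kb+1/2}\|D^{\kb+1}q\|_{L^\infty(E)}$, and the first bound in \eqref{z1} follows from \eqref{inv} and $\sum_eh_e\lesssim h_E$. Also $\|\partial_sz\|_e\le\|\partial_s(q-v)\|_e$, and Lemma \ref{l:lift}(c) gives the second.

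By \eqref{inv} and one-dimensional approximation,
\[
\|\partial_np-\pi_{\kb-2}\partial_np\|_e\lesssim h_e^{\kb-1/2}h_E^{-\kb}|p|_{1,E},\qquad
\|\partial_sp-\pi_{\kb-1}\partial_sp\|_e\lesssim h_e^{\kb+1/2}h_E^{-\kb-1}|p|_{1,E}.
\]
We use \eqref{green}, \eqref{1d} and the orthogonality of $z$ to $\Pk_{\kb-2}(e)$ and of $\partial_sz$ to $\Pk_{\kb-1}(e)$. This yields
\[
|a^E(p,z)|+|\St(z,p)|\lesssim|p|_{1,E}\sum_e\Big(\frac{h_e}{h_E}\Big)^{\kb}h_e^{1/2}\|\partial_sz\|_e\lesssim\theta_E[z]_E|p|_{1,E}.
\]
The mean $\bar z$ is zero if $\kb\ge2$. If $\kb=1$, then $|\bar z|\lesssim h_E^{-1}\sum_eh_e^{3/2}\|\partial_sz\|_e\lesssim\theta_E[z]_E$. This proves \eqref{z2}.

Since $z$ vanishes at the vertices, \eqref{ker} and Lemma \ref{l:lift}(b) give
\[
|z-\Pi z|_{1,E}\lesssim|z|_{1/2,\dE}+|\Pi z|_{1,E}\lesssim[z]_E .
\]
For the same reason $\sum_e\|z\|_{L^\infty(e)}^2\le[z]_E^2$, and \eqref{z3} follows from \eqref{ker} and \eqref{z2}. Finally $\St(z,v)=0$, because $\partial_sv\in\Pk_{\kb-1}(e)$. Therefore
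\[
a_h^E(z,v)=a^E(\Pi z,\Pi v)-\St(\Pi z,v-\Pi v)-\St(z,\Pi v),
\]
and \eqref{z4} follows from \eqref{z2}.
\end{proof}

\begin{corollary}\label{c:int}
Under assumption \textbf{(A1)}, if $u\in H^{\ko+1}(E)$ then
\[
\eta_E\lesssim h_E^\ko|u|_{\ko+1,E},\qquad
\delta_E\lesssim h_E^\ko|u|_{\ko+1,E}+\eps_E^{\kb+1/2}h_E^\kb|u|_{\kb+1,E}.
\]
\end{corollary}

\begin{proof}
Take $q$ from \eqref{BH} with $m=\ko$. Then $h_E^\kb|q|_{\kb+1,E}\lesssim h_E^\kb|u|_{\kb+1,E}+h_E^\ko|u|_{\ko+1,E}$. Now estimate $u-\Ih u=(u-q)-u_q+z$ by \eqref{eta}, \eqref{coerc} and Lemmas \ref{l:uq} and \ref{l:z}.
\end{proof}

\subsection{Error estimates}

Choose $q\in\Pk_\ko$ on each element and set $e_h:=\Ih u-u_h\in\Vk$.

\begin{lemma}\label{l:abs}
Under assumption \textbf{(A1)}, for all $v\in\Vk$,
\begin{equation}\label{erreq}
\sum_Ea_h^E(q-u_h,v)=\sum_Er^E(v),\qquad\text{with}\quad|r^E(v)|\lesssim\eta_E(q)\|v\|_{h,E}.
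\end{equation}
For the \texttt{dofi-dofi} and the \texttt{trace} scheme respectively,
\begin{align}
\sum_E\|e_h\|_{\mathtt d,E}^2&\lesssim\sum_E\big(\ell_E\eta_E(q)^2+(1+\ell_E\theta_E^2)[z]_E^2\big),\label{ehd}\\
\sum_E\|e_h\|_{\mathtt t,E}^2&\lesssim\sum_E\big(\eta_E(q)^2+\theta_E^2[z]_E^2\big).\label{eht}
\end{align}
\end{lemma}

\begin{proof}
Since $\sum_E(\partial_nu,v)_\dE=0$, the identity in \eqref{erreq} holds with
\[
r^E(v):=a^E(q,v)-F^E(v)-(\partial_nu,v)_\dE .
\]
This functional vanishes on constants. Integrating by parts, we find
\[
r^E(v)=(\partial_n(q-u),v-\bar v)_\dE-(f_h+\Delta q,\Pi^0(v-\bar v))_E ,
\]
and the bound follows from \eqref{weak} and \eqref{eta}. As $e_h=(q-u_h)+u_q-z$,
\[
\sum_E\|e_h\|_{h,E}^2=\sum_E\big(r^E(e_h)+a_h^E(u_q,e_h)-a_h^E(z,e_h)\big).
\]
The second term is bounded by Lemma \ref{l:uq} and \eqref{coerc}. The third is bounded by \eqref{z3} for \texttt{dofi-dofi} and by \eqref{z4} for \texttt{trace}.
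\end{proof}

\begin{proposition}\label{p:dofi}
Under assumption \textbf{(A1)}, the solution of \eqref{vem} with the \texttt{dofi-dofi} stabilization satisfies
\[
\alpha^{-1}|u-u_h|_{1,\Omega}^2+|u-\Pi u_h|_{1,\Omega_h}^2\lesssim\sum_E\big(\ell_E\eta_E^2+(1+\ell_E\eps_E^{2\kb-1})\delta_E^2\big).
\]
If $u\in H^{\ko+1}(\Omega_h)$, the right-hand side is bounded by a constant times
\[
\sum_E\big(\ell_Eh_E^{2\ko}|u|_{\ko+1,E}^2+(\eps_E^{2\kb+1}+\ell_E\eps_E^{4\kb})h_E^{2\kb}|u|_{\kb+1,E}^2\big).
\]
\end{proposition}

\begin{proposition}\label{p:trace}
Under assumption \textbf{(A1)}, the solution of \eqref{vem} with the \texttt{trace} stabilization satisfies
\[
|u-u_h|_{1,\Omega}^2\lesssim\sum_E(\eta_E^2+\delta_E^2),\qquad
|u-\Pi u_h|_{1,\Omega_h}^2\lesssim\sum_E(\eta_E^2+\eps_E^{2\kb-1}\delta_E^2).
\]
If $u\in H^{\ko+1}(\Omega_h)$, then
\begin{align*}
|u-u_h|_{1,\Omega}^2&\lesssim\sum_E\big(h_E^{2\ko}|u|_{\ko+1,E}^2+\eps_E^{2\kb+1}h_E^{2\kb}|u|_{\kb+1,E}^2\big),\\
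|u-\Pi u_h|_{1,\Omega_h}^2&\lesssim\sum_E\big(h_E^{2\ko}|u|_{\ko+1,E}^2+\eps_E^{4\kb}h_E^{2\kb}|u|_{\kb+1,E}^2\big).
\end{align*}
\end{proposition}

\begin{proof}[Proof of Propositions \ref{p:dofi} and \ref{p:trace}]
Let $q$ minimize $\eta_E(q)$. Then $[z]_E\lesssim\eta_E+\delta_E$ by \eqref{z1} and \eqref{eta}. Write
\[
u-u_h=(u-q)-u_q+z+e_h,\qquad u-\Pi u_h=(u-q)-\Pi u_q+\Pi z+\Pi e_h .
\]
In both sums the first two terms are bounded by $\eta_E$, thanks to \eqref{eta}, Lemma \ref{l:uq} and \eqref{coerc}. The third is bounded by \eqref{z3} or \eqref{z2}. For the fourth use Lemma \ref{l:abs}, together with \eqref{coerc} or $|\Pi e_h|_{1,E}\le\|e_h\|_{h,E}$. The bounds for regular $u$ follow from Corollary \ref{c:int}.
\end{proof}

We compare these results with \cite{BV}.
\begin{itemize}
\item For \texttt{trace}, the boundary term is replaced by the local best approximation error $\delta_E$. For the projection even this error is damped by the factor $\eps_E^{\kb-1/2}$.
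\item For \texttt{dofi-dofi}, no assumption on the distribution of the edges is needed. The factor $\alpha^2$ has disappeared, and the projection is free of $\alpha$. The boundary factor $\ell_E\eps_E^{2\kb+1}$ of \cite{BV} has become $\eps_E^{2\kb+1}+\ell_E\eps_E^{4\kb}$, which is $O(\eps_E^{2\kb+1})$ when $\ell_E\eps_E\lesssim1$.
\end{itemize}

\subsection{Lower bounds}

Let $\Omega=(0,1)^2$ and $u=\sin\pi x\sin\pi y$. Divide $\Omega$ into $N^2$ equal squares, and each square into two triangles by a diagonal. The elements are these triangles, with each side split into $n$ equal edges. Thus $h=\sqrt2/N$ and $\eps=1/n$ for all elements.

\begin{proposition}\label{p:lower}
Let $\ko>\kb\ge1$, and let $N$ and $n$ exceed a constant that depends only on $\boldsymbol k$. Then the solution of \eqref{vem} with the \texttt{trace} stabilization satisfies
\[
|u-u_h|_{1,\Omega}\simeq\min_{v\in\Vk}|u-v|_{1,\Omega}\simeq h^\ko+\eps^{\kb+1/2}h^\kb,\qquad
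|u-\Pi u_h|_{1,\Omega_h}\simeq h^\ko+\eps^{2\kb}h^\kb .
\]
\end{proposition}

\begin{proof}
The upper bounds are in Proposition \ref{p:trace}. On $Q=[1/8,3/8]^2$ each derivative $\partial_x^ju$ has constant sign and modulus $\gtrsim1$. There are $\simeq nh^{-2}$ horizontal edges in $Q$, of length $h_e\simeq\eps h$. Let $L_j$ be the Legendre polynomial of degree $j$ on such an edge. By Rodrigues' formula, for smooth $g$,
\begin{equation}\label{rod}
(g,L_j)_e=c_jh_e^{j+1}\partial_x^jg(\xi)\qquad\text{for some }\xi\in e,\text{ with }c_j>0 .
\end{equation}

\emph{Step 1: the bulk term.} Let $E\subset Q$, and let $\chi\ge0$ be a fixed bump function rescaled to $B_E$. Suppose $\Delta v\in\Pk_{\ko-2}$ in $E$. Since $f=2\pi^2u$,
\[
|a^E(u-v,\partial_x^{\ko-1}\chi)|=|(\partial_x^{\ko-1}f,\chi)_E|\gtrsim h^2,\qquad|\partial_x^{\ko-1}\chi|_{1,E}\lesssim h^{1-\ko}.
\]
Summing over $E\subset Q$ gives $|u-v|_{1,\Omega_h}\gtrsim h^\ko$, both for $v\in\Vk$ and for $v=\Pi u_h$.

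\emph{Step 2: best approximation.} Let $v\in\Vk$, and let $Q_e$ be the square of side $h_e$ standing on a horizontal edge $e\subset Q$. These squares are disjoint. The polynomial $L_{\kb+1}$ is orthogonal to $v|_e$ and to the constants. By \eqref{rod} and the trace and Poincar\'e inequalities on $Q_e$,
\[
h_e^{\kb+1}\lesssim h_e^{-1}|(u-v,L_{\kb+1})_e|\lesssim|u-v|_{1,Q_e}.
\]
Summing the squares gives $|u-v|_{1,\Omega}\gtrsim\eps^{\kb+1/2}h^\kb$.

\emph{Step 3: the projection.} On each $E$ let $q$ be the Taylor polynomial of $u$ of degree $\ko$ at $x_E$. Then $\eta_E(q)\lesssim h^{\ko+1}$ and $[z]_E\lesssim\eps^{\kb+1/2}h^{\kb+1}$. Let $\lambda_a$ be the hat functions of the underlying triangulation, and set
\[
\psi:=\sum_{[a,b]}\pm\lambda_a^\kb\lambda_b,\qquad\zeta:=\psi-\Ih\psi .
\]
The sum runs over the horizontal triangle sides $[a,b]\subset Q$. The signs are chosen so that $\partial_x^{\kb+1}\psi$ and $\partial_x^{\kb+1}u$ have the same sign on $[a,b]$. We have $|\psi|_{1,\Omega}\lesssim h^{-1}$. As $\kb+1\le\ko$, Lemma \ref{l:z} applies to $\psi$. It gives $[\zeta]_E\lesssim\eps^{\kb+1/2}|\psi|_{1,E}$ and, with \eqref{1d}, $\|\Ih\psi\|_{\mathtt t,E}\lesssim|\psi|_{1,E}$.

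Test \eqref{erreq} with $\Ih\psi=\psi-\zeta$ and use $q-u_h=e_h-u_q+z$:
\begin{equation}\label{test}
\sum_Ea^E(q-\Pi u_h,\psi)=\sum_E\big(r^E(\Ih\psi)+a_h^E(e_h-u_q,\zeta)+a_h^E(z,\zeta)\big).
\end{equation}
The first terms on the right add up to $O(h^{\ko-1})$. By \eqref{z4} for $\zeta$, \eqref{eht} and Lemma \ref{l:uq}, the second terms add up to $O(h^{\ko-1}+\eps^{4\kb}h^{\kb-1})$. By \eqref{z2} for $z$ and for $\zeta$,
\[
\sum_E|a_h^E(z,\zeta)-\St(z,\zeta)|\lesssim\sum_E\theta_E^2[z]_E[\zeta]_E\lesssim\eps^{4\kb}h^{\kb-1}.
\]
It remains to evaluate $\St(z,\zeta)=h(\partial_sq,\partial_s\zeta)_\dE$. The trace of $\zeta$ vanishes outside the chosen sides. On an edge $e$ of a chosen side, $\partial_x\zeta=c\,h_e^\kb(\partial_x^{\kb+1}\psi)L_\kb$ with $c>0$ and $|\partial_x^{\kb+1}\psi|\simeq h^{-\kb-1}$. Moreover $\partial_x^{\kb+1}q=\partial_x^{\kb+1}u+O(h)$. By \eqref{rod} and the choice of signs, each such edge contributes $\gtrsim h^{-\kb}h_e^{2\kb+1}$. Hence $\sum_E\St(z,\zeta)\gtrsim\eps^{2\kb}h^{\kb-1}$.

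For large $n$, \eqref{test} now yields $|q-\Pi u_h|_{1,\Omega_h}+h^\ko\gtrsim\eps^{2\kb}h^\kb$. We conclude by $|u-q|_{1,\Omega_h}\lesssim h^\ko$ and Step 1.
\end{proof}

\section{A version without boundary error}\label{s:corr}

The boundary error arises because the discrete space contains $\Ih q$ and not $q$, while $a_h^E$ is consistent on $q$. We now build a form that is consistent on interpolated polynomials. In this section $\ko\ge2$. We fix $\gamma\in(0,1/2]$, on which the hidden constants may also depend.

\subsection{The corrected scheme}

Let $\Hm_m$ be the space of harmonic polynomials of degree at most $m$. Its dimension is $2m+1$.

\begin{definition}
The degree $m$ is \textbf{admissible} on $E$ if
\begin{equation}\label{adm}
(\partial_n\varphi,\Ib\varphi)_\dE\ge\gamma\,|\varphi|_{1,E}^2\qquad\text{for all }\varphi\in\Hm_m .
\end{equation}
We denote by $m_E$ the largest admissible degree not exceeding $\ko$.
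\end{definition}

Both sides of \eqref{adm} are unchanged when a constant is added to $\varphi$, so the condition is an eigenvalue test of size $2m$. Since $\Ib\varphi=\varphi$ on $\Hm_\kb$, we always have $m_E\ge\kb$.

For $g\in\B_\kb(\dE)$ define $Rg\in\Hm_{m_E}$ by
\begin{equation}\label{R}
(\partial_n\varphi,g-\Ib Rg)_\dE=0\quad\text{for all }\varphi\in\Hm_{m_E},\qquad (g-\Ib Rg,1)_\dE=0 .
\end{equation}
By \eqref{adm} this square system is uniquely solvable, and $R\Ib\varphi=\varphi$ for $\varphi\in\Hm_{m_E}$. The new local form on $\B_\kb(\dE)$ is
\[
b^E(g,v):=(\partial_nRg,v)_\dE+\St(g-\Ib Rg,\,v-\Ib Rv).
\]

\begin{lemma}\label{l:b}
Under assumption \textbf{(A1)}, for all $g,v\in\B_\kb(\dE)$ and $\varphi\in\Hm_{m_E}$,
\begin{gather*}
b^E(\Ib\varphi,v)=(\partial_n\varphi,v)_\dE,\qquad|Rg|_{1,E}\lesssim\tn g,\\
|b^E(g,v)|\lesssim\tn g\tn v,\qquad b^E(v,v)\gtrsim\tn v^2 .
\end{gather*}
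\end{lemma}

\begin{proof}
The identity follows from $R\Ib\varphi=\varphi$. Since $Rg$ is harmonic, Lemma \ref{l:lift}(a) gives
\[
|(\partial_nRg,v)_\dE|\le|Rg|_{1,E}|v|_{1/2,\dE}\lesssim|Rg|_{1,E}\tn v .
\]
Taking $\varphi=Rg$ in \eqref{R} and \eqref{adm}, we get
\begin{equation}\label{pos}
\gamma|Rg|_{1,E}^2\le(\partial_nRg,\Ib Rg)_\dE=(\partial_nRg,g)_\dE .
\end{equation}
Hence $\tn{\Ib Rg}\lesssim|Rg|_{1,E}\lesssim\tn g$, and continuity follows. By \eqref{pos} again,
\[
b^E(v,v)\ge\gamma|Rv|_{1,E}^2+\tn{v-\Ib Rv}^2\gtrsim\tn{\Ib Rv}^2+\tn{v-\Ib Rv}^2\ge\tfrac12\tn v^2 .\qedhere
\]
\end{proof}

On each element let $q_f:=-Gf_h$, so that $-\Delta q_f=f_h$. The corrected scheme seeks $u_h^*\in\Vk$ with $-\Delta u_h^*=f_h$ in every element and
\begin{equation}\label{corr}
\sum_E\big(b^E(u_h^*-\Ib q_f,v)+(\partial_nq_f,v)_\dE\big)=0\qquad\text{for all }v\in\Vk .
\end{equation}
Only traces enter \eqref{corr}, and Lemma \ref{l:b} shows that it has a unique solution. Its unknowns and its sparsity pattern are those of \eqref{vem} after static condensation.

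Being an element of $\Vk$, the function $u_h^*$ is subject to the lower bound of Proposition \ref{p:lower}. The output of the method is obtained from it locally. On each element we set
\[
p_h:=q_f+R(u_h^*-\Ib q_f)\in\Pk_\ko .
\]
For each interior edge $e$ we pick one adjacent element $E(e)$. We then define $\tilde u_h\in V$, with $\tilde u_h|_E\in\Vo(E)$, by
\[
\tilde u_h=u_h^*+(p_h-\Ib p_h)|_{E(e)}\ \text{ on interior edges }e,\qquad-\Delta\tilde u_h=f_h\ \text{ in each }E .
\]

\subsection{Error estimates}

\begin{proposition}\label{p:corr}
Under assumption \textbf{(A1)},
\[
|u-\tilde u_h|_{1,\Omega}^2+|u-p_h|_{1,\Omega_h}^2+\sum_E\tn{\Ib u-u_h^*}^2\lesssim\sum_E\min_{q\in\Pk_{m_E}}\eta_E(q)^2 .
\]
If $u\in H^{m_E+1}(E)$ for all $E$, the right-hand side is bounded by a constant times $\sum_Eh_E^{2m_E}|u|_{m_E+1,E}^2$.
\end{proposition}

\begin{proof}
On each element let $q_0\in\Pk_{m_E}$ be a minimizer, and set
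\[
\varphi:=q_0-G\Delta q_0\in\Hm_{m_E},\qquad q:=q_f+\varphi=q_0-G(f_h+\Delta q_0).
\]
By \eqref{eta} and \eqref{inv}, $\eta_E(q)\lesssim\eta_E(q_0)$. Let $\xi:=\Ib u-u_h^*$ and $g:=\Ib(u-q)$. Then $\tn g\le\eta_E(q)$ and
\begin{equation}\label{split}
u_h^*-\Ib q_f=\Ib\varphi+g-\xi\qquad\text{on }\dE .
\end{equation}
We insert \eqref{split} in \eqref{corr} and use the identity of Lemma \ref{l:b}. Since $\sum_E(\partial_nu,v)_\dE=0$ and $(\partial_n(q-u),1)_\dE=(f-f_h,1)_E=0$, we obtain
\[
\sum_Eb^E(\xi,v)=\sum_E\big(b^E(g,v)+(\partial_n(q-u),v-\bar v)_\dE\big)\lesssim\sum_E\eta_E(q)\tn v .
\]
Choosing $v=\xi$ gives $\sum_E\tn\xi^2\lesssim\sum_E\eta_E(q)^2$. By \eqref{split}, $p_h=q+R(g-\xi)$, and therefore
\begin{equation}\label{ph}
|u-p_h|_{1,E}+\tn{u-p_h}\lesssim\eta_E(q)+\tn\xi .
\end{equation}

On the skeleton write $u-\tilde u_h=\xi+\zeta$. Then $\zeta=0$ on $\partial\Omega$, and $\zeta=(u-p_h)-\Ib(u-p_h)$ on an interior edge $e$, with $p_h$ taken from $E(e)$. So $\zeta$ vanishes at all vertices, and \eqref{1d} gives $\sum_E[\zeta]_E^2\le2\sum_E\tn{u-p_h}^2$. In each element $-\Delta(u-\tilde u_h)=f-f_h$. Hence, by Lemma \ref{l:lift}(a),(b),
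\[
|u-\tilde u_h|_{1,E}\lesssim|\xi+\zeta|_{1/2,\dE}+h_E\|f-f_h\|_E\lesssim\tn\xi+[\zeta]_E+\eta_E(q).
\]
We sum over $E$ and use \eqref{ph}. The last assertion follows from \eqref{BH}.
\end{proof}

\subsection{The order as a function of the edges}

Identify $\R^2$ with $\mathbb C$. Let $\Psi$ map $\{|w|>1\}$ conformally onto the exterior of $E$, with $\Psi(\infty)=\infty$. The equilibrium measure $\mu_E$ of $E$ is the image under $\Psi$ of the normalized arc length of the unit circle. We set
\[
\omega_E:=\max_{e\subset\dE}\mu_E(e)\ge1/\ell_E .
\]
The following inverse estimate is proved in the Appendix, by arguments of Bernstein--Walsh type (compare \cite{AB}).

\begin{lemma}\label{l:eq}
Under assumption \textbf{(A1)} there is $\tau>0$, depending only on $\varrho$, such that for every $m\ge1$ with $m\,\omega_E\le\tau$,
\[
\sum_eh_e\|\nabla\varphi\|_e^2\le2|\varphi|_{1,E}^2\qquad\text{for all }\varphi\in\Hm_m .
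\]
\end{lemma}

\begin{proposition}\label{p:adm}
Under assumption \textbf{(A1)}, the degree $m$ is admissible on $E$ if
\[
m(m+1)\,\eps_E\le2\varrho\,\kb\qquad\text{or}\qquad m\,\omega_E\le\tau .
\]
Conversely, if $2m+1>\kb\ell_E$, then $m$ is not admissible. In that case no linear reconstruction from $\kb\ell_E$ boundary DoFs and the load can reproduce $\Hm_m$.
\end{proposition}

\begin{proof}
For $\varphi\in\Hm_m$ we have $(\partial_n\varphi,\varphi)_\dE=|\varphi|_{1,E}^2$. By \eqref{1d},
\[
|(\partial_n\varphi,\varphi-\Ib\varphi)_\dE|\le\sum_e\frac{h_e}{2\kb}\|\partial_n\varphi\|_e\|\partial_s\varphi\|_e\le\frac1{4\kb}\sum_eh_e\|\nabla\varphi\|_e^2 .
\]
So \eqref{adm} holds if $\sum_eh_e\|\nabla\varphi\|_e^2\le2\kb|\varphi|_{1,E}^2$. Under the second condition this is Lemma \ref{l:eq}.

For the first condition, let $T_e$ be the triangle with base $e$ and apex $x_E$. These triangles partition $E$, and $h_e/|T_e|\le2/(\varrho h_E)$. By \cite{WH}, $\|p\|_e^2\le\frac12m(m+1)h_e|T_e|^{-1}\|p\|_{T_e}^2$ for all $p\in\Pk_{m-1}$. Applied to $\nabla\varphi$, this gives
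\[
\sum_eh_e\|\nabla\varphi\|_e^2\le m(m+1)\,\eps_E\,\varrho^{-1}|\varphi|_{1,E}^2 .
\]

If $\dim\Hm_m>\kb\ell_E$, some nonzero $\varphi\in\Hm_m$ has zero boundary DoFs. It is not constant, so \eqref{adm} fails. Its load is also zero, so it cannot be distinguished from the zero function.
\end{proof}

\begin{corollary}\label{c:final}
Under assumption \textbf{(A1)}, let $u\in H^{\ko+1}(\Omega_h)$.
\begin{itemize}
\item[(a)] With $\eps_*:=2\varrho\kb/(\ko(\ko+1))$,
\[
|u-\tilde u_h|_{1,\Omega}^2+|u-p_h|_{1,\Omega_h}^2\lesssim\sum_Eh_E^{2\ko}|u|_{\ko+1,E}^2+\sum_{E:\ \eps_E>\eps_*}h_\dE^{2\kb}|u|_{\kb+1,E}^2 .
\]
\item[(b)] One can insert at most $\lceil\ko/\tau\rceil$ vertices per element, on the existing edges, so that on the new mesh the second sum can be omitted. This holds for every $\kb$, in particular for $\kb=1$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $\eps_E\le\eps_*$, then $m_E=\ko$. Otherwise $h_E\lesssim h_\dE$, and we use $m_E\ge\kb$. Apply Proposition \ref{p:corr} and \eqref{BH}.

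(b) For each $E$, insert points that cut $\dE$ into $\lceil\ko/\tau\rceil$ arcs of equal measure $\mu_E$. The points inserted for the neighbours cannot increase $\omega_E$. Hence $\ko\,\omega_E\le\tau$ and $m_E=\ko$ for all $E$.
\end{proof}

For $\kb=1$, order $\ko$ on an element therefore needs at least $2\ko+1$ vertices, and adding $\lceil\ko/\tau\rceil$ vertices is always enough.

\begin{remark}
On a regular polygon with $\ell$ edges and $\kb=1$, the count $2m+1\le\ell$ is exact. Take the $\ell$-th roots of unity as vertices, and let $\vartheta=\pi/\ell$. The functions $z^j$ and $\bar z^j$, $1\le j\le m$, belong to distinct characters of the rotation group. They therefore diagonalize the sesquilinear extension of the form in \eqref{adm}. Using $\partial_nz^j=-i\partial_sz^j$ and integrating by parts,
\[
\int_\dE\partial_nz^j\,\overline{\Ib z^j}\,ds=i\oint_\dE z^j\,d\overline{\Ib z^j}=2\ell\,\frac{\sin j\vartheta\,\sin(j+1)\vartheta}{(j+1)\sin\vartheta}>0 .
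\]
So $m$ is admissible when $\gamma$ is small enough in terms of $\ell$.
\end{remark}

\subsection*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:lift}]
Let $\Gamma(t)$ be the arc length parametrization of $\dE$. The map
\[
(t,y)\mapsto x_E+\Big(1-\frac y{2h_E}\Big)(\Gamma(t)-x_E)
\]
sends the cylinder $(\R/|\dE|\mathbb Z)\times(0,h_E)$ bijectively onto a collar of $\dE$ in $E$. Its partial derivatives are bounded by $1$, and its Jacobian has modulus at least $\varrho/4$. Dirichlet integrals on the cylinder and on the collar are thus comparable. A function that vanishes at $y=h_E$ extends by zero to $E$.

For (a), lift $g-\bar g$ by $(g(t)-\bar g)(1-y/h_E)$. For (b), lift $g$ by $g(t)(1-y/h_e)_+$ above each edge $e$; this is continuous because $g$ vanishes at the vertices. In both cases the one-dimensional Poincar\'e inequality gives the bound.

For (c), let $v$ be any extension of $g$. The squares $e\times(0,h_e)$ are disjoint. An inverse estimate on $e$ and the trace and Poincar\'e inequalities on the square give
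\[
h_e\|\partial_sg\|_e^2\lesssim h_e^{-1}\min_{c\in\R}\|g-c\|_e^2\lesssim|v|_{1,e\times(0,h_e)}^2 .
\]

For (d), part (b) and an inverse estimate handle the difference between $g$ and its piecewise linear interpolant. It remains to lift the hat functions. Consider the one with vertex $t=0$ and support $[-a,b]$, where $a\le b$ up to a reflection. We lift it by
\[
\min\Big\{1,\frac{t+a}{y+a}\Big\}\,\Big(1-\frac{t_++y}{b}\Big)_+\qquad\text{for }-a<t<b,
\]
and by zero elsewhere. Both factors lie in $[0,1]$, and the product vanishes for $y\ge b$. The gradient of the first factor is supported in $-a<t<y$, where its square is at most $2(y+a)^{-2}$. The gradient of the second is at most $\sqrt2/b$. The energy is therefore $\lesssim\log(1+b/a)+1\lesssim\alpha_E$. At each point at most two of these liftings are nonzero, and (d) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:eq}]
In this proof all constants depend only on $\varrho$. Normalize $x_E=0$ and $h_E=1$. Then $\dE$ is a polar graph $r=r_E(\vartheta)$ with $\varrho\le r_E\le1$ and $|r_E'|\le1/\varrho$. The map $T(re^{i\vartheta}):=r\,r_E(\vartheta)e^{i\vartheta}$ is bi-Lipschitz on $\mathbb C$ and sends the unit disc onto $E$. In particular
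\begin{equation}\label{ahl}
|\dE\cap B(y,r)|\lesssim r\qquad\text{for every disc }B(y,r).
\end{equation}
With $J(w)=1/\bar w$, extend $\Psi$ to the unit disc by $T\circ J\circ T^{-1}\circ\Psi\circ J$. This is Ahlfors' reflection, and it yields a $K$-quasiconformal homeomorphism of $\mathbb C$ with $K=K(\varrho)$.

We use two standard properties of such maps \cite[Chapter 3]{AIM}. Composition with $\Psi$ increases Dirichlet integrals by at most the factor $K$. Moreover, there is an increasing homeomorphism $\sigma$ of $[0,\infty)$, depending only on $K$, such that
\begin{equation}\label{qs}
\frac{|\Psi(w)-\Psi(w')|}{|\Psi(w)-\Psi(w'')|}\le\sigma\Big(\frac{|w-w'|}{|w-w''|}\Big)\qquad\text{for }w\ne w'' .
\end{equation}

Let $r_m=1+1/m$, $D=\Psi(\{|w|<r_m\})$ and $d(x)=\operatorname{dist}(x,\partial D)$. The preimage of an edge $e$ is an arc of the unit circle of length at most $2\pi\omega_E$. Apply \eqref{qs} with $w,w'$ in this arc and $|w''|=r_m$. This gives
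\begin{equation}\label{hd}
h_e\le2\,\sigma(2\pi m\omega_E)\,d(x)\qquad\text{for all }x\in e .
\end{equation}

Write $\varphi=\operatorname{Re}F$ with $F$ a complex polynomial of degree at most $m$, so that $|\nabla\varphi|=|F'|$. For $|w|>1$ we have $F(\Psi(w))=\sum_{j\le m}c_jw^j$. By the area formula,
\[
\int_D|F'|^2=\frac1{2i}\oint_{\partial D}\bar F\,dF=\pi\sum_{j\le m}j|c_j|^2r_m^{2j}\le9\pi\sum_{j=1}^mj|c_j|^2 .
\]
The harmonic function in the unit disc with the boundary values of $F\circ\Psi$ has Dirichlet integral $2\pi\sum_j|j||c_j|^2$. This does not exceed the Dirichlet integral of $F\circ\Psi$ on the disc, which is at most $2K\int_E|F'|^2$. Hence
\begin{equation}\label{BW}
\int_D|F'|^2\le9K\int_E|F'|^2 .
\end{equation}

For $x\in\dE$, subharmonicity gives
\[
d(x)|F'(x)|^2\le\frac4{\pi d(x)}\int_{B(x,d(x)/2)}|F'|^2 .
\]
Every $y$ in this disc lies in $D$ and satisfies $|x-y|<d(y)\le\frac32d(x)$. By Fubini's theorem, \eqref{ahl} and \eqref{BW},
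\[
\int_\dE d\,|F'|^2\,ds\le\frac6\pi\int_D|F'(y)|^2\,\frac{|\dE\cap B(y,d(y))|}{d(y)}\,dy\lesssim|\varphi|_{1,E}^2 .
\]
Together with \eqref{hd}, this gives $\sum_eh_e\|\nabla\varphi\|_e^2\le C\sigma(2\pi m\omega_E)|\varphi|_{1,E}^2$. It suffices to choose $\tau$ with $C\sigma(2\pi\tau)\le2$.
\end{proof}

\end{document}
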